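\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sLcc}{\mathrm{sLcc}}
\newcommand{\wLcc}{\mathrm{wLcc}}
\newcommand{\Coa}{\operatorname{Coa}\mathrm{sLcc}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{An interpretation of dependent type theory in the category of locally cartesian closed categories, by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
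\maketitle

\begin{abstract}
  In Bidlingmaier's ``gros'' semantics of extensional dependent type theory, a context is an entire locally cartesian closed (lcc) category.
  His main theorem states that the algebraically cofibrant strict lcc categories form a category with families with finite product, extensional equality, dependent sum and dependent product types.

  We give a short and elementary proof of this theorem, for the same category and the same type formers.
  One gluing argument shows that every type in an extended context is, stably under substitution, the fibre over the new variable of a morphism in the original context.
  Dependent sums and products are read off from this morphism.
  The proof needs no model categories, no bicategorical universal properties and no earlier coherence theorem.
\end{abstract}

\section{Introduction}

The interpretation of extensional dependent type theory in a locally cartesian closed (lcc) category goes back to \citet{seely}.
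Contexts are objects of the category, and substitution is pullback.
Since pullback obeys the laws of substitution only up to isomorphism, a coherence construction \citep{curien,hofmann,lumsdaine-warren} is needed before one has a strict model such as a category with families (cwf) \citep{dybjer}.

\citet{gros} showed that type theory can also be interpreted in all lcc categories at once.
In his semantics
\begin{itemize}
  \item
    a context is an lcc category $\Gamma$ with chosen lcc structure;
  \item
    a substitution is a \emph{strict} functor, one that preserves the choices;
  \item
    a type is an object $\sigma$ of $\Gamma$, and a term is a morphism $1 \to \sigma$; and
  \item
    the context extension $p : \Gamma \to \Gamma.\sigma$ freely adjoins a term $v : 1 \to p(\sigma)$.
\end{itemize}
Finite products and equality types are then immediate.
The difficulty lies in dependent sums and products, where an object $\tau$ of the freely generated category $\Gamma.\sigma$ has to be turned into an object of $\Gamma$.
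One would like to send $\tau$ to the slice $\Gamma_{/\sigma}$, but the pullback functor $\sigma^* : \Gamma \to \Gamma_{/\sigma}$ need not be strict, so the universal property of $\Gamma.\sigma$ says nothing about it.
Bidlingmaier therefore equips contexts with a coalgebra structure that strictifies functors out of them.
His main theorem \citep[Theorem 32]{gros} is that the resulting category $\Coa$ is a model of type theory.

The original proof first constructs three groupoid-enriched model categories.
It then shows that $\Gamma.\sigma$ and $\Gamma_{/\sigma}$ have the same bicategorical universal property, makes the resulting equivalence strictly natural, and compares substitution with pullback across it \citep[Lemmas 27--31]{gros}.

The proof given here rests on the observation that less is needed.
It is enough to exhibit each $\tau$ as a fibre
\begin{equation}
  \label{eq:fibre}
  \begin{tikzcd}
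    \tau \arrow[r, "\pi"] \arrow[d] \arrow[dr, phantom, near start, "\lrcorner"] & p(T) \arrow[d, "p(k)"] \\
    1 \arrow[r, "v"'] & p(\sigma)
  \end{tikzcd}
\end{equation}
of a morphism $k : T \to \sigma$ of $\Gamma$, and to know that each term of $p(T)$ is $p(m) \circ v$ for a unique $m : \sigma \to T$.
Then $T$ is the dependent sum, and the object of sections of $k$ is the dependent product.
The squares \eqref{eq:fibre} themselves form an lcc category, which projects strictly to $\Gamma.\sigma$.
The coalgebra structure and the ordinary universal property of $\Gamma.\sigma$ give a section of this projection by a one-line formula.
Both facts, and stability under substitution, follow from that formula.
Beyond textbook properties of lcc categories, the only result we import is the existence of initial models of essentially algebraic theories.

We know of no earlier proof of the theorem other than the original one.
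The closest later work is \citet{classifiers}, which obtains a simpler big model by changing the contexts from lcc categories to contextual cwfs, using a lemma of \citet{bks}.
Those contexts are already strict models of type theory.
The construction thus makes no statement about $\Coa$, and relating it to lcc categories calls for a coherence theorem such as that of \citet{hofmann} or \citet{clairambault-dybjer}.
Here coherence for an individual lcc category is a corollary, as it is in \citet{gros}.

Several ingredients are borrowed.
The model, the coalgebra structure on $\Gamma.\sigma$ and the use of coalgebra structure for strictification are Bidlingmaier's.
The last device comes from the flexible algebras of \citet{bkp}, and coalgebras of this kind are the pie algebras of \citet{bourke-garner}.
Lemmas \ref{lem:gluing} and \ref{lem:counit} adapt arguments of \citet{bkp}.
Studying a free category through a section of a glued one is Freyd's method \citep[see][]{lambek-scott}.
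Proposition \ref{prop:fibres}\ref{itm:completeness} is a form of the functional completeness of \citet{lambek}, and \citet{maietti-vickers} compare free extensions with slices for arithmetic universes.
Our contribution is the use of the category of squares \eqref{eq:fibre} in place of the bicategorical comparison.
All of these ingredients are proved below in the form in which they are used.

Section \ref{sec:strict} sets up strict lcc categories and gluing.
Section \ref{sec:coalgebras} proves the main result, Theorem \ref{th:main}.
Section \ref{sec:individual} checks that the model accounts for all lcc categories and recovers the interpretation in a single one.

\section{Strict lcc categories}
\label{sec:strict}

We treat the three kinds of lcc structure together.
An \emph{input} in a category is the empty diagram, a cospan, or a composable pair $z \xrightarrow{g} x \xrightarrow{f} y$.
A \emph{universal diagram} on it is, respectively, a terminal object, a pullback square, or a dependent product diagram.
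The last consists of a morphism $r : y' \to y$, a pullback square of $f$ and $r$ with apex $x'$, and an evaluation map $e : x' \to z$ over $x$ which exhibits $r$ as $\Pi_f(g)$.
A category is \emph{lcc} if each input has a universal diagram, and a functor is \emph{lcc} if it preserves universal diagrams.
All our lcc categories are small.

We use two standard facts.
The first is immediate from the universal properties; for the second see \citet{seely} or \citet[Section A1.5]{johnstone}.
\begin{itemize}
  \item[(U)]
    Universal diagrams are closed under isomorphism, and are preserved and reflected by equivalences.
    An isomorphism between the inputs of two universal diagrams extends uniquely to an isomorphism of the diagrams.
  \item[(S)]
    A slice $\mathcal{C}_{/\sigma}$ of an lcc category is lcc, with terminal object $\id_\sigma$ and with pullbacks and dependent products computed in $\mathcal{C}$.
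    Pullback functors between slices are lcc.
\end{itemize}

\begin{definition}
  \label{def:strict}
  A \emph{strict lcc category} is a category with a chosen universal diagram, called \emph{canonical}, on each input.
  A functor is \emph{strict} if it maps canonical diagrams to canonical diagrams.
  We write $\sLcc$ for the category of strict lcc categories and strict functors, and $\wLcc$ for the category with the same objects and all lcc functors.
\end{definition}

Strict functors are lcc by (U).
We write $1$ for the canonical terminal object, $!$ for morphisms into it, $\sigma \times x$ for the canonical pullback over $1$, and $(m, n)$ for a morphism into a product.

By (S), each slice $\Gamma_{/\sigma}$ of a strict lcc category inherits canonical diagrams from $\Gamma$.
The functor $\sigma^* : \Gamma \to \Gamma_{/\sigma}$ sending $x$ to the projection $\sigma \times x \to \sigma$ is lcc.
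A strict functor $h : \Gamma \to \Delta$ induces a strict functor $h_{/\sigma} : \Gamma_{/\sigma} \to \Delta_{/h(\sigma)}$.

\begin{proposition}
  \label{prop:free}
  The category $\sLcc$ has an initial object.
  For every strict lcc category $\Gamma$ the following exist.
  \begin{enumerate}[label={(\arabic*)}]
    \item
      \label{itm:extension}
      For each object $\sigma$, a strict functor $p : \Gamma \to \Gamma.\sigma$ and a morphism $v : 1 \to p(\sigma)$ such that, for all strict $f : \Gamma \to \Delta$ and all $s : 1 \to f(\sigma)$, there is a unique strict $\langle f, s \rangle : \Gamma.\sigma \to \Delta$ with $\langle f, s \rangle p = f$ and $\langle f, s \rangle(v) = s$.
    \item
      \label{itm:classifier}
      A strict lcc category $Q\Gamma$ and an lcc functor $\eta : \Gamma \to Q\Gamma$ such that, for all $f : \Gamma \to \Delta$ in $\wLcc$, there is a unique strict $\bar f : Q\Gamma \to \Delta$ with $\bar f \eta = f$.
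  \end{enumerate}
\end{proposition}
\begin{proof}
  A theory given by a set of sorts, a set of finitary partial operations and a set of implications between finite conjunctions of equations has an initial model \citep{palmgren-vickers}.
  Strict lcc categories are the models of such a theory.
  Its sorts are objects and morphisms.
  Its operations give the category structure, the components of canonical diagrams, and the mediating morphisms of their universal properties.
  Besides the category laws and the commutativity of canonical diagrams, the axioms fix domains of definition, sources and targets, and say that each mediating morphism solves its defining equations and equals every other solution.
  The homomorphisms are exactly the strict functors.
  So $\sLcc$ has an initial object and, by adding constants and equations, we may present strict lcc categories by generators and relations.

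  For \ref{itm:extension}, take generators $p(x), p(m)$ for the objects and morphisms of $\Gamma$, relations saying that $p$ is a strict functor, and one more generator $v : 1 \to p(\sigma)$.

  For \ref{itm:classifier}, take generators $\eta(x), \eta(m)$ and relations saying that $\eta$ is a functor.
  For each universal diagram $D$ in $\Gamma$, adjoin an isomorphism, equal to the identity on the input, from $\eta(D)$ to the canonical diagram on the same input.
  By (U), a functor $f : \Gamma \to \Delta$ admits such isomorphisms if and only if it is lcc, and they are then unique.
\end{proof}

Since substitutions act on types as functors, it is convenient to reverse the arrows in the definition of a cwf, following \citet{gros}.

\begin{definition}
  \label{def:model}
  A \emph{covariant cwf} is a category with sets $\Ty(\Gamma)$ and $\Tm(\Gamma, \sigma)$, for objects $\Gamma$ and $\sigma \in \Ty(\Gamma)$, on which morphisms act covariantly and functorially.
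  An \emph{empty context} is an initial object.
  A \emph{context extension} is a morphism $p : \Gamma \to \Gamma.\sigma$ with a term $v$ of $p(\sigma)$ that is universal as in Proposition \ref{prop:free}\ref{itm:extension}.
  For $h : \Gamma \to \Delta$ we put $h^+ = \langle p h, v \rangle : \Gamma.\sigma \to \Delta.h(\sigma)$.

  A covariant cwf with an empty context and context extensions is a \emph{model of dependent type theory with finite product, extensional equality, dependent sum and dependent product types} if it is equipped with types and bijections
  \begin{align*}
    \Tm(\Gamma, \mathbf{1}) &\cong \{ * \}, \\
    \Tm(\Gamma, \sigma \times \sigma') &\cong \Tm(\Gamma, \sigma) \times \Tm(\Gamma, \sigma'), \\
    \Tm(\Gamma, \mathbf{Eq} \, s \, s') &\cong \{ * \mid s = s' \}, \\
    \Tm(\Gamma, \mathbf{\Sigma}_\sigma \, \tau) &\cong \textstyle\coprod_{s \in \Tm(\Gamma, \sigma)} \Tm(\Gamma, \langle \id, s \rangle(\tau)), \\
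    \Tm(\Gamma, \mathbf{\Pi}_\sigma \, \tau) &\cong \Tm(\Gamma.\sigma, \tau)
  \end{align*}
  for all $\sigma, \sigma' \in \Ty(\Gamma)$, $s, s' \in \Tm(\Gamma, \sigma)$ and $\tau \in \Ty(\Gamma.\sigma)$.
  The types and the bijections must be preserved by every morphism $h : \Gamma \to \Delta$, which acts on data in $\Gamma.\sigma$ through $h^+$.
\end{definition}

The two directions of each bijection are the introduction and elimination rules, and the fact that they are inverse expresses the $\beta$ and $\eta$ laws.
We make $\sLcc$ a covariant cwf by $\Ty(\Gamma) = \operatorname{Ob} \Gamma$ and $\Tm(\Gamma, \sigma) = \Hom_\Gamma(1, \sigma)$.

Our main tool is gluing along isomorphisms.
For a functor $b : \Gamma \to \Delta$, let $\Gl(b)$ be the category of triples $(y; x; \theta)$ with $y$ in $\Delta$, $x$ in $\Gamma$ and $\theta : y \cong b(x)$.
A morphism $(y; x; \theta) \to (y'; x'; \theta')$ is a pair $(t; n)$ with $\theta' \circ t = b(n) \circ \theta$.
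Let $q_1 : \Gl(b) \to \Delta$ and $q_2 : \Gl(b) \to \Gamma$ be the projections.
Note that $q_2$ is fully faithful and surjective on objects.

\begin{lemma}
  \label{lem:gluing}
  Let $b : \Gamma \to \Delta$ be an lcc functor of strict lcc categories.
  Then $\Gl(b)$ is a strict lcc category in such a way that $q_1$ and $q_2$ are strict.
  A functor $f$ from a strict lcc category to $\Gl(b)$ is lcc if $q_2 f$ is lcc, and is strict if $q_1 f$ and $q_2 f$ are strict.
\end{lemma}
\begin{proof}
  Given an input in $\Gl(b)$, let $D_1$ and $D_2$ be the canonical diagrams on its two projections.
  The components $\theta$ form an isomorphism between the inputs of the universal diagrams $D_1$ and $b(D_2)$, which by (U) extends uniquely to $D_1 \cong b(D_2)$.
  Hence exactly one diagram on the given input projects to $D_1$ and $D_2$.
  It is universal because the equivalence $q_2$ reflects universal diagrams, and we declare it canonical.
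  The claims on $f$ follow from this reflection and this uniqueness, respectively.
\end{proof}

\section{Algebraically cofibrant strict lcc categories}
\label{sec:coalgebras}

By Proposition \ref{prop:free}\ref{itm:classifier}, $Q$ is left adjoint to the inclusion $\sLcc \to \wLcc$, with $Q(f) = \overline{\eta f}$.
It thus restricts to a comonad on $\sLcc$, with counit $\varepsilon = \overline{\id}$ and comultiplication $\delta = Q(\eta)$.
For lcc functors $f, h$ and strict $g$ we have, whenever the composites are defined,
\begin{equation}
  \label{eq:transposes}
  \overline{g f} = g \bar f, \qquad \overline{f h} = \bar f \, Q(h), \qquad \bar g = g \varepsilon.
\end{equation}

\begin{definition}
  An \emph{algebraically cofibrant strict lcc category}, or \emph{coalgebra}, is a strict lcc category $\Gamma$ with a strict functor $\lambda : \Gamma \to Q\Gamma$ such that $\varepsilon \lambda = \id$ and $Q(\lambda) \lambda = \delta \lambda$.
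  A morphism $(\Gamma, \lambda) \to (\Delta, \mu)$ is a strict functor $h$ with $\mu h = Q(h) \lambda$.
  The category $\Coa$ of coalgebras is a covariant cwf, with the types and terms of the underlying objects of $\sLcc$.
\end{definition}

\begin{remark}
  This is the cwf of \citet[Definition 22]{gros}.
  There, strict lcc categories are introduced as algebraically fibrant sketches, a definition that unfolds to Definition \ref{def:strict} (see Remark 12 of that paper).
  The comonad is $FG$, where $G$ takes the underlying sketch and $F \dashv G$.
  Maps of sketches $G(\Gamma) \to G(\Delta)$ are the lcc functors, so $F(G(\Gamma))$ has the universal property of $Q\Gamma$, and the two comonads are canonically isomorphic.
\end{remark}

\begin{lemma}
  \label{lem:counit}
  The counit $\varepsilon : Q\Gamma \to \Gamma$ is an equivalence of categories.
\end{lemma}
\begin{proof}
  The functor $j : \Gamma \to \Gl(\eta)$ with $j(x) = (\eta(x); x; \id)$ is lcc by Lemma \ref{lem:gluing}.
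  By \eqref{eq:transposes}, $q_1 \bar\jmath = \bar\eta = \id$ and $q_2 \bar\jmath = \varepsilon$.
  The third component of $\bar\jmath$ is therefore a natural isomorphism $\id \cong \eta \varepsilon$, while $\varepsilon \eta = \id$ by definition.
\end{proof}

\begin{proposition}
  \label{prop:extensions}
  The initial object and the context extensions of $\sLcc$ lift to an empty context and context extensions in $\Coa$.
\end{proposition}
\begin{proof}
  Parallel strict functors out of the initial object of $\sLcc$ are equal, so this object has a unique coalgebra structure and is initial among coalgebras.

  Let $(\Gamma, \lambda)$ be a coalgebra and $\sigma$ a type.
  We have $\varepsilon Q(p) \lambda = p \varepsilon \lambda = p$, and $\varepsilon$ is strict and fully faithful.
  So there is a unique term $\tilde v$ of $Q(p)(\lambda(\sigma))$ with $\varepsilon(\tilde v) = v$.
  Put
  \[
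    \kappa = \langle Q(p) \lambda, \tilde v \rangle : \Gamma.\sigma \to Q(\Gamma.\sigma).
  \]
  Then $\kappa p = Q(p) \lambda$ and $\varepsilon \kappa = \langle p, v \rangle = \id$.

  Two strict functors $g_0, g_1 : \Gamma.\sigma \to Q\Theta$ with $g_0 p = g_1 p$ and $\varepsilon g_0 = \varepsilon g_1$ are equal, since faithfulness of $\varepsilon$ gives $g_0(v) = g_1(v)$.
  We apply this twice.
  First, $Q(\kappa) \kappa = \delta \kappa$, because $\varepsilon$ takes both sides to $\kappa$, and
  \[
    Q(\kappa) \kappa p = Q(Q(p)) Q(\lambda) \lambda = Q(Q(p)) \delta \lambda = \delta Q(p) \lambda = \delta \kappa p.
  \]
  So $(\Gamma.\sigma, \kappa)$ is a coalgebra and $p$ is a coalgebra morphism.
  Second, let $f : (\Gamma, \lambda) \to (\Delta, \mu)$ be a coalgebra morphism and $s$ a term of $f(\sigma)$.
  Then $\mu \langle f, s \rangle = Q(\langle f, s \rangle) \kappa$, because $\varepsilon$ takes both sides to $\langle f, s \rangle$, and their composites with $p$ are $\mu f = Q(f) \lambda$.
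  So $\langle f, s \rangle$ is a coalgebra morphism.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}
  \label{prop:fibres}
  To all coalgebras $(\Gamma, \lambda)$ and types $\sigma \in \Ty(\Gamma)$, $\tau \in \Ty(\Gamma.\sigma)$ one can assign morphisms $k_\tau : T_\tau \to \sigma$ in $\Gamma$ and $\pi_\tau : \tau \to p(T_\tau)$ in $\Gamma.\sigma$ such that
  \begin{enumerate}[label={(\arabic*)}]
    \item
      \label{itm:fibre}
      $k_\tau$ and $\pi_\tau$ form a pullback square \eqref{eq:fibre}; and
    \item
      \label{itm:stable}
      $k_{h^+(\tau)} = h(k_\tau)$ and $\pi_{h^+(\tau)} = h^+(\pi_\tau)$ for all coalgebra morphisms $h$ out of $(\Gamma, \lambda)$.
  \end{enumerate}
  Moreover,
  \begin{enumerate}[label={(\arabic*)}, start=3]
    \item
      \label{itm:completeness}
      for every object $x$ of $\Gamma$, the map $m \mapsto p(m) \circ v$ is a bijection from $\Hom_\Gamma(\sigma, x)$ to $\Tm(\Gamma.\sigma, p(x))$.
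  \end{enumerate}
\end{proposition}
\begin{proof}
  By (S), the functor
  \[
    b : \Gamma_{/\sigma} \xrightarrow{\ p_{/\sigma}\ } (\Gamma.\sigma)_{/p(\sigma)} \xrightarrow{\ v^*\ } (\Gamma.\sigma)_{/1} \cong \Gamma.\sigma
  \]
  is lcc, so $E = \Gl(b)$ is a strict lcc category with strict projections $q_1 : E \to \Gamma.\sigma$ and $q_2 : E \to \Gamma_{/\sigma}$.
  An isomorphism $\tau \cong b(k)$ amounts to a morphism $\pi$ making \eqref{eq:fibre} a pullback square.
  We therefore write the objects of $E$ as $(\tau; k; \pi)$.
  The morphisms are then the pairs $(t; n)$ with $\pi' \circ t = p(n) \circ \pi$, and the canonical terminal object is $(1; \id_\sigma; v)$.

  A type $p(x)$ is the fibre over $v$ of the projection $p(\sigma \times x) = p(\sigma) \times p(x) \to p(\sigma)$.
  This defines a functor $\ell : \Gamma \to E$ by
  \[
    \ell(x) = \big( p(x); \ \sigma^*(x); \ (v \circ {!}, \id) \big), \qquad \ell(m) = \big( p(m); \ \sigma^*(m) \big),
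  \]
  which is lcc because $q_2 \ell = \sigma^*$ is.
  Let $d : \id_\sigma \to \sigma^*(\sigma)$ be the diagonal.
  Since $(v \circ {!}, \id) \circ v = (v, v) = p(d) \circ v$, the pair $w = (v; d)$ is a term of $\ell(\sigma)$.

  As $\varepsilon$ is fully faithful and $\varepsilon \eta = \id = \varepsilon \lambda$, there are unique morphisms $\phi_x : \eta(x) \to \lambda(x)$ with $\varepsilon(\phi_x) = \id_x$, and they form a natural isomorphism.
  Thus $\bar\ell(\phi_x)$ is an isomorphism $\ell(x) \to \bar\ell(\lambda(x))$, and we can define the strict functor
  \begin{equation}
    \label{eq:section}
    S = \big\langle \, \bar\ell \lambda, \ \bar\ell(\phi_\sigma) \circ w \, \big\rangle : \Gamma.\sigma \to E.
  \end{equation}

  \emph{\ref{itm:fibre}}.
  The functor $q_1 \ell = p$ is strict, so $q_1 \bar\ell = p \varepsilon$ by \eqref{eq:transposes}.
  Hence
  \[
    q_1 S = \langle p \varepsilon \lambda, \ p(\varepsilon(\phi_\sigma)) \circ v \rangle = \langle p, v \rangle = \id,
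  \]
  and we define $k_\tau$ and $\pi_\tau$ by $S(\tau) = (\tau; k_\tau; \pi_\tau)$.

  \emph{\ref{itm:stable}}.
  Let $h : (\Gamma, \lambda) \to (\Gamma', \lambda')$ be a coalgebra morphism, and mark with primes the data constructed from $(\Gamma', \lambda')$ and $h(\sigma)$.
  The functor $h^+$ preserves pullbacks and satisfies $h^+ p = p' h$ and $h^+(v) = v'$.
  So there is a functor
  \[
    H : E \to E', \qquad H(\tau; k; \pi) = (h^+(\tau); h(k); h^+(\pi)),
  \]
  with $q_1' H = h^+ q_1$ and $q_2' H = h_{/\sigma} q_2$.
  It is strict by Lemma \ref{lem:gluing}.
  Since $h$ and $h^+$ preserve canonical products, $H(w) = w'$ and $H \ell = \ell' h$, whence $H \bar\ell = \overline{\ell'} \, Q(h)$ by \eqref{eq:transposes}.
  Furthermore $Q(h)(\phi_\sigma) = \phi'_{h(\sigma)}$, as both are morphisms $\eta(h(\sigma)) \to \lambda'(h(\sigma))$ that $\varepsilon$ maps to the identity.
  Therefore
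  \[
    H S = \big\langle \, \overline{\ell'} \lambda' h, \ \overline{\ell'}(\phi'_{h(\sigma)}) \circ w' \, \big\rangle = S' h^+.
  \]
  Evaluating at $\tau$ gives the claim.

  \emph{\ref{itm:completeness}}.
  The map $m \mapsto \ell(m) \circ w$ is a bijection $\Hom_\Gamma(\sigma, x) \to \Tm(E, \ell(x))$, because $q_2$ is fully faithful and sends $\ell(m) \circ w$ to $(\id, m) : \id_\sigma \to \sigma^*(x)$.
  By naturality of $\phi$,
  \[
    S(p(m) \circ v) = \bar\ell(\lambda(m) \circ \phi_\sigma) \circ w = \bar\ell(\phi_x) \circ \ell(m) \circ w.
  \]
  Since $\bar\ell(\phi_x)$ is invertible, the composite
  \[
    \Hom_\Gamma(\sigma, x) \longrightarrow \Tm(\Gamma.\sigma, p(x)) \xrightarrow{\ S\ } \Tm(E, S(p(x)))
  \]
  is a bijection.
  The second map is injective because $q_1 S = \id$, so the first is a bijection.
\end{proof}

\begin{theorem}[\citealp{gros}, Theorem 32]
  \label{th:main}
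  The covariant cwf $\Coa$ models dependent type theory with finite product, extensional equality, dependent sum and dependent product types.
\end{theorem}
\begin{proof}
  Proposition \ref{prop:extensions} provides the empty context and context extensions.
  For $\mathbf{1}$ and $\sigma \times \sigma'$ take the canonical terminal object and product, and for $\mathbf{Eq} \, s \, s'$ the canonical pullback of $s, s' : 1 \to \sigma$.
  Their universal properties give the required bijections, and strict functors preserve all of this.

  Now let $\sigma \in \Ty(\Gamma)$ and $\tau \in \Ty(\Gamma.\sigma)$, and let $k : T \to \sigma$ and $\pi$ be the morphisms that Proposition \ref{prop:fibres} assigns to $\tau$.
  Let $h$ be a coalgebra morphism out of $\Gamma$.

  \emph{Dependent sums.}
  Put $\mathbf{\Sigma}_\sigma \, \tau = T$.
  For a term $s$ of $\sigma$, the strict functor $\langle \id, s \rangle$ maps \eqref{eq:fibre} to a pullback square
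  \[
    \begin{tikzcd}[column sep=huge]
      {\langle \id, s \rangle(\tau)} \arrow[r, "{\langle \id, s \rangle(\pi)}"] \arrow[d] & T \arrow[d, "k"] \\
      1 \arrow[r, "s"'] & \sigma
    \end{tikzcd}
  \]
  in $\Gamma$.
  So $t \mapsto \langle \id, s \rangle(\pi) \circ t$ is a bijection from the terms of $\langle \id, s \rangle(\tau)$ to the terms $u$ of $T$ with $k \circ u = s$.
  The disjoint union over $s$ is the required bijection.
  The type and the bijection are preserved by $h$, by Proposition \ref{prop:fibres}\ref{itm:stable} and the equation $h \langle \id, s \rangle = \langle \id, h(s) \rangle h^+$.

  \emph{Dependent products.}
  The canonical dependent product diagram on $T \xrightarrow{k} \sigma \to 1$ consists of an object $P$, a product $R$ of $\sigma$ and $P$, and an evaluation map $e : R \to T$.
  Put $\mathbf{\Pi}_\sigma \, \tau = P$.
  There are bijections
  \begin{align*}
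    \Tm(\Gamma, P)
    &\cong \{ m : \sigma \to T \mid k \circ m = \id \} \\
    &\cong \{ n : 1 \to p(T) \mid p(k) \circ n = v \} \\
    &\cong \Tm(\Gamma.\sigma, \tau).
  \end{align*}
  The first is the universal property of $P$.
  The second is Proposition \ref{prop:fibres}\ref{itm:completeness}, used for $x = T$ to match $m$ with $n = p(m) \circ v$, and for $x = \sigma$ to match the two conditions.
  The third is the universal property of the pullback \eqref{eq:fibre}.
  Under the composite, a term $u$ of $P$ corresponds to a term $t$ of $\tau$ if and only if
  \begin{equation}
    \label{eq:lambda}
    \pi \circ t = p\big( e \circ (\id_\sigma, u \circ {!}) \big) \circ v.
  \end{equation}
  By strictness and Proposition \ref{prop:fibres}\ref{itm:stable}, $h$ maps the diagram defining $\mathbf{\Pi}_\sigma \, \tau$ to the one defining $\mathbf{\Pi}_{h(\sigma)} \, h^+(\tau)$, and $h^+$ maps \eqref{eq:lambda} to the corresponding equation for $h(u)$ and $h^+(t)$.
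  So the type and the bijection are preserved by $h$.
\end{proof}

\begin{remark}
  The composite $q_2 S = \langle \overline{\sigma^*} \lambda, \overline{\sigma^*}(\phi_\sigma) \circ d \rangle$ is the functor $\Gamma.\sigma \to \Gamma_{/\sigma}$ called $a$ in \citet[Lemma 30]{gros}.
  Thus $k_\tau = a(\tau)$, and the dependent sums and products above are the ones defined there.
\end{remark}

\section{Cwf structure on individual lcc categories}
\label{sec:individual}

The proof of the main theorem is complete.
In \citet{gros}, Quillen equivalences also serve to show that $\Coa$ has the homotopy theory of all lcc categories.
We do not reconstruct the model structures, but this comparison follows directly from Lemma \ref{lem:counit}.
Note that $\wLcc$ is equivalent to the category of all lcc categories and lcc functors, since universal diagrams can always be chosen.
Call a morphism of $\wLcc$ or $\Coa$ a \emph{weak equivalence} if it is an equivalence of the underlying categories.

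\begin{proposition}
  \label{prop:all}
  The forgetful functor $U : \Coa \to \wLcc$ and the functor $C : \wLcc \to \Coa$ with $C(\Delta) = (Q\Delta, \delta)$ preserve weak equivalences, and there are natural weak equivalences $\mathrm{Id} \Rightarrow UC$ and $\mathrm{Id} \Rightarrow CU$.
  In particular, $U$ and $C$ induce inverse equivalences between the localizations at the weak equivalences.

  For each coalgebra $(\Gamma, \lambda)$, composition with $\varepsilon$ is an equivalence from the groupoid of coalgebra morphisms $(\Gamma, \lambda) \to C(\Delta)$ to the groupoid of lcc functors $\Gamma \to \Delta$, both taken with all natural isomorphisms.
\end{proposition}
\begin{proof}
  Let $f$ be an lcc functor.
  Applying $Q$ to $\eta f = Q(f) \eta$ shows that $Q(f)$ is a coalgebra morphism, so $C$ is a functor.
  The two transformations have components $\eta$ and $\lambda$, the latter being a coalgebra morphism because $\delta \lambda = Q(\lambda) \lambda$.
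  Both are sections of the equivalence $\varepsilon$, so they are equivalences and $\eta \cong \lambda$.
  The equation $\eta f = Q(f) \eta$ now shows that $C$ preserves weak equivalences; $U$ does so by definition.

  Composition with $\varepsilon$ is fully faithful since $\varepsilon$ is.
  It is essentially surjective since it maps the coalgebra morphism $Q(f) \lambda$ to $\bar f \lambda \cong \bar f \eta = f$.
\end{proof}

For a coalgebra $\Gamma$, let $\mathcal{K}_\Gamma$ be the least full subcategory of the coslice $(\Coa)_{\Gamma/}$ that contains $\id_\Gamma$ and, with each $\Gamma \to \Delta$, all composites $\Gamma \to \Delta \to \Delta.\tau$.
Give each object the types and terms of its codomain.
Then $\id_\Gamma$ is an empty context, and $\mathcal{K}_\Gamma$ inherits context extensions and all the type formers of Theorem \ref{th:main}.

\begin{theorem}[\citealp{gros}, Theorem 38]
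  For every coalgebra $\Gamma$, the category $\mathcal{K}_\Gamma$ is equivalent to $\Gamma^{\mathrm{op}}$.
  Consequently each lcc category is equivalent to the category of contexts of a cwf with all the structure of Definition \ref{def:model}.
\end{theorem}
\begin{proof}
  Define $J : \Gamma^{\mathrm{op}} \to \mathcal{K}_\Gamma$ by sending $\sigma$ to $p : \Gamma \to \Gamma.\sigma$, and $m : \sigma \to x$ to $\langle p, p(m) \circ v \rangle : \Gamma.x \to \Gamma.\sigma$.
  Evaluation at the variables shows that $J$ is a functor.
  It is fully faithful by the universal property of $\Gamma.x$ and Proposition \ref{prop:fibres}\ref{itm:completeness}.

  Since $\mathbf{1}$ has exactly one term in every context, $\Gamma \cong \Gamma.\mathbf{1}$ under $\Gamma$.
  Next, the extensions of a coalgebra morphism $f : \Gamma \to \Delta$ to $\Gamma.\sigma.\tau$ correspond to pairs of a term $s$ of $f(\sigma)$ and a term of $\langle f, s \rangle(\tau) = \langle \id, s \rangle(f^+(\tau))$.
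  By Theorem \ref{th:main}, these correspond, naturally in $f$, to terms of $f(\mathbf{\Sigma}_\sigma \, \tau)$.
  The Yoneda lemma gives $\Gamma.\sigma.\tau \cong \Gamma.\mathbf{\Sigma}_\sigma \, \tau$ under $\Gamma$.
  By induction on the number of extensions, $J$ is essentially surjective.

  Finally, let $\mathcal{C}$ be an lcc category.
  Choose universal diagrams in it and put $\Gamma = (Q\mathcal{C}, \delta)$.
  Then $\mathcal{C} \simeq Q\mathcal{C} \simeq \mathcal{K}_\Gamma^{\mathrm{op}}$.
\end{proof}

\section{Conclusion}

The dependent sums and products of the gros semantics come from a single strict functor, the section \eqref{eq:section} of the category of fibre squares.
Its values on objects give the types, its values on terms give functional completeness, and its naturality gives stability under substitution.
The isomorphisms that would otherwise have to be tracked are stored in the objects of the glued category, so that the coherence conditions become equations between strict functors out of $\Gamma.\sigma$.
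Each of these is checked on $\Gamma$ and on the variable.

\end{document}
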